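\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of gradient regularity]{A short proof of H\"older
gradient regularity for the normalized $p(x)$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siltakoski's theorem that viscosity solutions to
\[
-\Delta_{p(x)}^{N}u=f(x)
\]
are locally $C^{1,\alpha}$ when $p$ is Lipschitz, $\inf p>1$ and $f$ is
bounded and continuous. The proof rests on the Krylov--Safonov estimates and
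the theorem of sums, and involves no regularization. It also applies when $p$
is merely continuous.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the interior regularity of viscosity solutions to
\begin{equation}\label{eq:main}
-\Delta_{p(x)}^{N}u:=-\Delta u-(p(x)-2)
\frac{\langle D^{2}u\,Du,Du\rangle}{|Du|^{2}}=f(x)\quad\text{in }B_{1}.
\end{equation}
Throughout, $p$ and $f$ are continuous, $f$ is bounded, and
$1<p_{\min}\leq p\leq p_{\max}<\infty$. Equations of this kind describe limits
of tug-of-war games with noise \cite{PS}, a variable exponent corresponding to
probabilities that depend on the position \cite{AHP}.

The equation is uniformly elliptic, so its solutions are H\"older continuous.
Regularity of the gradient is harder, because the coefficients are
discontinuous at $Du=0$. For constant $p$, Attouchi, Parviainen and Ruosteenoja
\cite{APR} deduced it from the regularity of weak $p$-harmonic functions. Jin
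and Silvestre \cite{JS} treated the homogeneous parabolic equation by
non-divergence methods, and their result was extended to bounded source terms
in \cite{AP} and to $C^{1}$ exponents in \cite{FZ}. Siltakoski \cite{S} proved
the $C^{1,\alpha}$ estimate for \eqref{eq:main} with Lipschitz $p$. Our purpose
is to give a simpler proof of his theorem, which we obtain in the following
stronger form.

\begin{thm}\label{thm:main}
Let $p,f\in C(B_{1})$, where $1<p_{\min}\leq p\leq p_{\max}<\infty$ and $f$ is
bounded. There is $\alpha(N,p_{\min},p_{\max})\in(0,1)$ such that every bounded
viscosity solution $u$ to \eqref{eq:main} satisfies
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\leq
C\big(\|u\|_{L^{\infty}(B_{1})}+\|f\|_{L^{\infty}(B_{1})}\big).
\]
The constant $C$ depends only on $N$, $p_{\min}$, $p_{\max}$ and the modulus of
continuity of $p$ in $B_{3/4}$. In particular, if $p$ has Lipschitz constant
$p_{L}$, then $C=C(N,p_{\min},p_{\max},p_{L})$.
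\end{thm}

The proof in \cite{S} follows the scheme of \cite{JS}, as does the recent work
of Garofalo \cite{G} on anisotropic equations. One regularizes the equation,
differentiates it, and iterates an alternative: either the gradient shrinks in
a smaller ball, or Savin's small perturbation theorem \cite{Sa} applies. In
\cite{S} the resulting estimate must also be made uniform under subtraction of
linear functions. A second iteration then brings in $f$, and the regularization
is removed by means of a comparison principle for an auxiliary Dirichlet
problem.

Our proof has two steps. In the first, $p$ is constant and $f=0$, and we show
only that solutions are \emph{differentiable at every point}. For this we apply
the weak Harnack inequality to a penalized difference quotient of the viscosity
solution itself. In the second, a compactness argument freezes $p$ and removes
$f$ at the same time. The limit function is differentiable, hence flat at some
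scale. It follows that the flatness of any solution improves at a scale which
depends on the solution but is bounded from below, and this is enough to
iterate. Thus we need no regularized equation or classical solvability theory,
no comparison principle for \eqref{eq:main} or its variants, and no small
perturbation theorem. Nor do we quote the regularity of $p$-harmonic functions.
The three general results that we use are stated in Section \ref{sec:tools}.

Several of the ideas come from earlier work. The compactness argument follows
Caffarelli \cite{C}, Imbert and Silvestre \cite{IS} and, most closely,
\cite{APR}. That qualitative regularity yields uniform estimates through an
iteration at variable scales was shown by Sobral and Teixeira \cite{ST} for
fully nonlinear equations, and by Sobral, Teixeira and Urbano \cite{STU} for
degenerate ones, including the $p$-Laplace equation. Our second step is an
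instance of their principle. The conclusion of the first step is known, since
the solutions in question are weak $p$-harmonic functions \cite{JLM} and these
are $C^{1,\alpha}$ \cite{U,D,L}. Our contribution there is the short direct
proof. The difference quotient it uses is a discrete form of the auxiliary
function $Dv\cdot e+\frac12|Dv|^{2}$ of Ladyzhenskaya and Ural'tseva (see
\cite[Chapter 13]{GT}), which also underlies \cite{JS,S}. Doubling variables in
place of differentiating an equation goes back to Ishii and Lions \cite{IL} and
Barles \cite{B}. For an earlier Harnack inequality approach to the gradient
regularity of Lipschitz viscosity solutions, see Caffarelli and Wang \cite{CW}.

After the preliminaries in Section 2, we prove differentiability in Section 3
and improvement of flatness in Section 4. Theorem \ref{thm:main} follows in
Section 5. A short proof of the Lipschitz continuity needed in Section 3 is
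given in the Appendix.

\section{Preliminaries}

\subsection{Notation}

We write $B_{r}(x)$ for an open ball in $\R^{N}$, $N\geq1$, and
$B_{r}:=B_{r}(0)$. The operator norm of a matrix is $\|X\|$. Set
\[
A_{p}(\eta):=I+(p-2)\,\eta\otimes\eta,\qquad
\lambda:=\tfrac12\min(1,p_{\min}-1),\qquad
\Lambda:=\max(1,p_{\max}-1),
\]
so that $2\lambda I\leq A_{p}(\eta)\leq\Lambda I$ for $|\eta|\leq1$ and
$p\in[p_{\min},p_{\max}]$. The Pucci operators $\M^{-}(X)$ and $\M^{+}(X)$ are
the minimum and the maximum of $\tr(AX)$ over symmetric matrices $A$ with
$\lambda I\leq A\leq\Lambda I$. A constant is \emph{universal} if it depends
only on $N$, $p_{\min}$ and $p_{\max}$.

\subsection{Viscosity solutions}

We call $\eta\in\overline{B}_{1}$ a \emph{direction} of $\xi\in\R^{N}$ if
$\xi=|\xi|\eta$. Thus $\eta=\xi/|\xi|$ if $\xi\neq0$, while every
$\eta\in\overline{B}_{1}$ is a direction of $0$. This relation is preserved
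under limits of $(\xi,\eta)$.

\begin{defn}\label{def:visc}
A continuous function $u$ is a \emph{viscosity supersolution} to
$-\Delta_{p(x)}^{N}u=f$ in an open set if, whenever $\varphi\in C^{2}$ and
$u-\varphi$ has a local minimum at a point $x$ of that set,
\[
-\tr\big(A_{p(x)}(\eta)D^{2}\varphi(x)\big)\geq f(x)
\quad\text{for some direction }\eta\text{ of }D\varphi(x).
\]
\emph{Subsolutions} are defined with local maxima and the opposite inequality.
A \emph{solution} is a function with both properties.
\end{defn}

\begin{rem*}
This is \cite[Definition 2.1]{S}, up to the usual equivalence between local
extrema and strict touching. Since directions pass to limits, the inequalities
remain valid when $(D\varphi(x),D^{2}\varphi(x))$ is replaced by an element of
the closed semijet $\overline{J}^{2,-}u(x)$, respectively
$\overline{J}^{2,+}u(x)$, of \cite{CIL}.
\end{rem*}

Two properties of a solution $u$ are immediate. First, for $c,r>0$ and
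$b\in\R$, the function $cu(x_{0}+rx)+b$ is a solution with exponent
$p(x_{0}+rx)$ and right-hand side $cr^{2}f(x_{0}+rx)$. Second, if $|f|\leq K$
and $w-u$ is affine, then in the viscosity sense
\begin{equation}\label{eq:pucci}
\M^{-}(D^{2}w)\leq K\quad\text{and}\quad\M^{+}(D^{2}w)\geq-K.
\end{equation}

\subsection{Standard tools}\label{sec:tools}

The first two results are the Krylov--Safonov estimates
\cite[Proposition 4.10 and Theorem 4.8]{CC}, written for balls. The third is a
special case of \cite[Theorem 3.2]{CIL}. We fix $R:=4\sqrt{N}$.

\begin{lem}[H\"older estimate]\label{lem:holder}
There are universal $\beta\in(0,1)$ and $C$ such that every $w\in C(B_{1})$
satisfying \eqref{eq:pucci} in $B_{1}$ obeys
$\|w\|_{C^{\beta}(B_{1/2})}\leq C(\|w\|_{L^{\infty}(B_{1})}+K)$.
\end{lem}

\begin{lem}[Weak Harnack inequality]\label{lem:harnack}
There are universal $\kappa>0$ and $C$ such that every nonnegative
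$h\in C(B_{R})$ with $\M^{-}(D^{2}h)\leq0$ in $B_{R}$ in the viscosity sense
obeys $\int_{B_{1}}h^{\kappa}\,dx\leq C\inf_{B_{1}}h^{\kappa}$.
\end{lem}

\begin{lem}[Theorem of sums]\label{lem:sums}
Let $v$ and $w$ be continuous, and let $v(y)-w(x)-\Psi(y-x)$ have a local
maximum at $(\hat{x},\hat{y})$, where $\Psi$ is $C^{2}$ near $\hat{y}-\hat{x}$.
Put $\xi:=D\Psi(\hat{y}-\hat{x})$ and $H:=D^{2}\Psi(\hat{y}-\hat{x})$. Then for
each $\varepsilon>0$ there are symmetric matrices $X,Y$ such that
$(\xi,Y)\in\overline{J}^{2,+}v(\hat{y})$,
$(\xi,X)\in\overline{J}^{2,-}w(\hat{x})$ and
\begin{equation}\label{eq:sums}
\langle Ya,a\rangle-\langle Xb,b\rangle\leq
\langle(H+\varepsilon H^{2})(a-b),a-b\rangle
\quad\text{for all }a,b\in\R^{N}.
\end{equation}
\end{lem}

\section{Differentiability for the homogeneous equation}

In this section $p\in[p_{\min},p_{\max}]$ is a constant, $A:=A_{p}$, and we
consider viscosity solutions to
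\begin{equation}\label{eq:hom}
-\Delta_{p}^{N}v=0.
\end{equation}

\subsection{A two-point inequality}

The next lemma takes the place of differentiating the equation. What matters
is that the error term is quadratic in $D\varphi$.

\begin{lem}\label{lem:two}
Let $v$ solve \eqref{eq:hom}, and suppose that
\[
v(y)-v(x)-\Psi(y-x)+\varphi(x)
\]
has an interior local maximum at $(\hat{x},\hat{y})$, where $\varphi$ is
$C^{2}$ near $\hat{x}$ and $\Psi$ is $C^{2}$ near $\hat{y}-\hat{x}$. Put
$\xi:=D\Psi(\hat{y}-\hat{x})$ and $H:=D^{2}\Psi(\hat{y}-\hat{x})$. If
$\xi\neq0$, then
\[
\M^{-}(D^{2}\varphi(\hat{x}))\leq
C_{0}\|H\|\frac{|D\varphi(\hat{x})|^{2}}{|\xi|^{2}}
+4\lambda\langle H\theta,\theta\rangle
\quad\text{for all }\theta\in\overline{B}_{1},
\]
where $C_{0}>0$ is universal.
\end{lem}

\begin{proof}
Let $X,Y$ be given by Lemma \ref{lem:sums} with $w=v-\varphi$, and write
$H_{\varepsilon}:=H+\varepsilon H^{2}$. By the equation, there are directions
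$\eta$ of $\xi$ and $\eta'$ of $\xi':=\xi+D\varphi(\hat{x})$ such that
\[
\tr\big(A(\eta')(X+D^{2}\varphi(\hat{x}))\big)\leq0\leq\tr(A(\eta)Y).
\]
Define $\sigma(\cdot):=(A(\cdot)-\lambda I)^{1/2}$. This map is Lipschitz in
$\overline{B}_{1}$ with a universal constant, because
$A-\lambda I\geq\lambda I$ and the square root is smooth on positive definite
matrices. The last display gives
\begin{equation}\label{eq:split}
\M^{-}(D^{2}\varphi(\hat{x}))\leq\lambda\tr(Y-X)
+\tr\big(\sigma(\eta)^{2}Y-\sigma(\eta')^{2}X\big).
\end{equation}
Taking $a=b$ in \eqref{eq:sums} shows that $Y-X\leq0$. Taking $a=-b=\theta$, we
therefore get
\[
\tr(Y-X)\leq\langle(Y-X)\theta,\theta\rangle
\leq4\langle H_{\varepsilon}\theta,\theta\rangle.
\]
Next, let $a$ and $b$ be the $i$th columns of $\sigma(\eta)$ and
$\sigma(\eta')$, and sum over $i$. This yields
\[
\tr\big(\sigma(\eta)^{2}Y-\sigma(\eta')^{2}X\big)
\leq N\|H_{\varepsilon}\|\,\|\sigma(\eta)-\sigma(\eta')\|^{2}
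\leq C\|H_{\varepsilon}\|\,|\eta-\eta'|^{2}.
\]
Finally, $|\xi|(\eta-\eta')=\xi-\xi'+(|\xi'|-|\xi|)\eta'$, so that
$|\eta-\eta'|\leq2|D\varphi(\hat{x})|/|\xi|$, even if $\xi'=0$. We insert these
bounds in \eqref{eq:split} and let $\varepsilon\to0$.
\end{proof}

A first consequence is that solutions to \eqref{eq:hom} are locally Lipschitz
(Lemma \ref{lem:lip} in the Appendix). By Rademacher's theorem, they are
differentiable almost everywhere.

\subsection{Differentiability at every point}

We now show that if the gradient has almost maximal length at one point, then
it is almost constant in measure.

\begin{lem}\label{lem:key}
Let $v$ be a $1$-Lipschitz solution to \eqref{eq:hom} in $B_{2R}$ and let
$|e|=1$. If $v$ is differentiable at $x_{0}\in B_{1}$, then
\[
\int_{B_{1}}|Dv-e|^{2\kappa}\,dx\leq C|Dv(x_{0})-e|^{\kappa},
\]
where $C$ is universal and $\kappa$ is the exponent of Lemma \ref{lem:harnack}.
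\end{lem}

\begin{proof}
For $0<t<1$, define a continuous function in $B_{R}$ by
\begin{equation}\label{eq:gt}
g_{t}(x):=\min_{|\xi|\leq2}\left\{\frac32+\frac{|\xi|^{2}}{2}
-\frac{v(x+t(e+\xi))-v(x)}{t}\right\}.
\end{equation}
The difference quotient is at most $1+|\xi|$, so the expression in braces is at
least $\frac12(1-|\xi|)^{2}$. It equals $2$ for $\xi=-e$. Hence
$0\leq g_{t}\leq2$, and
\begin{equation}\label{eq:nondeg}
\text{if }g_{t}(x)<\tfrac18,\text{ then every minimizer in \eqref{eq:gt}
satisfies }\tfrac12<|\xi|<\tfrac32.
\end{equation}

\textbf{Step 1.} With $\nu:=4C_{0}/\lambda$, we claim that
\[
h_{t}:=1-\exp\big(-\nu\min(g_{t},\tfrac18)\big)
\]
satisfies $\M^{-}(D^{2}h_{t})\leq0$ in $B_{R}$. Let $\psi\in C^{2}$ touch
$h_{t}$ from below at $\hat{x}$. If $g_{t}(\hat{x})\geq\frac18$, then $h_{t}$,
and hence $\psi$, has a local maximum at $\hat{x}$. Thus
$D^{2}\psi(\hat{x})\leq0$ and we are done.

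If $g_{t}(\hat{x})<\frac18$, write $\psi=1-\exp(-\nu\varphi)$ near $\hat{x}$,
so that $\varphi$ touches $g_{t}$ from below at $\hat{x}$. Let $\xi$ be a
minimizer for $g_{t}(\hat{x})$ and set
\[
\hat{y}:=\hat{x}+t(e+\xi),\qquad\Psi(z):=\frac{|z-te|^{2}}{2t}.
\]
By \eqref{eq:nondeg}, the vector $(y-x)/t-e$ is admissible in \eqref{eq:gt} for
all $(x,y)$ near $(\hat{x},\hat{y})$. For these points
\[
t\varphi(x)\leq tg_{t}(x)\leq\tfrac32t+\Psi(y-x)-v(y)+v(x),
\]
with equality at $(\hat{x},\hat{y})$. So Lemma \ref{lem:two} applies with
$t\varphi$ in place of $\varphi$. Here $D\Psi(\hat{y}-\hat{x})=\xi$,
$|\xi|>\frac12$ and $H=I/t$. When we take $\theta=0$, the powers of $t$ cancel
and we obtain $\M^{-}(D^{2}\varphi)\leq4C_{0}|D\varphi|^{2}$ at $\hat{x}$.
Consequently, at that point,
\begin{align*}
\M^{-}(D^{2}\psi)
&=\nu\exp(-\nu\varphi)\,\M^{-}(D^{2}\varphi-\nu D\varphi\otimes D\varphi)\\
&\leq\nu\exp(-\nu\varphi)\,(4C_{0}-\nu\lambda)|D\varphi|^{2}=0.
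\end{align*}

\textbf{Step 2.} Since $0\leq g_{t}\leq2$, we have
$cg_{t}\leq h_{t}\leq\nu g_{t}$ with a universal $c>0$. Lemma
\ref{lem:harnack}, applied to $h_{t}$, therefore gives
\begin{equation}\label{eq:gtharnack}
\int_{B_{1}}g_{t}^{\kappa}\,dx\leq Cg_{t}(x_{0})^{\kappa}.
\end{equation}
Let $t\to0$. At a point where $v$ is differentiable, the difference quotient in
\eqref{eq:gt} tends to $Dv\cdot(e+\xi)$ uniformly in $|\xi|\leq2$. The limiting
minimum is attained at $\xi=Dv$, so
\[
g_{t}\to g:=(1-Dv\cdot e)+\tfrac12(1-|Dv|^{2})
=\tfrac12|Dv-e|^{2}+(1-|Dv|^{2}).
\]
As $|Dv|\leq1$, the first expression shows that $g\leq2|Dv-e|$ and the second
that $g\geq\frac12|Dv-e|^{2}$. The lemma now follows from \eqref{eq:gtharnack}
and Fatou's lemma.
\end{proof}

\begin{thm}\label{thm:diff}
A viscosity solution to \eqref{eq:hom} in an open set is differentiable at
every point of that set.
\end{thm}

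\begin{proof}
We may assume that the point is the origin and that $v(0)=0$. Let $L(r)$ be the
Lipschitz constant of $v$ in $B_{2Rr}$, that is,
$L(r)=\|Dv\|_{L^{\infty}(B_{2Rr})}$. By Lemma \ref{lem:lip} it is finite for
small $r$, and by monotonicity it has a limit as $r\to0$. If the limit is zero,
then $v(x)=o(|x|)$ and we are done. Otherwise we multiply $v$ by a constant so
that the limit is $1$. Then there are points of differentiability $x_{k}\to0$
with $|Dv(x_{k})|\to1$, and along a subsequence $Dv(x_{k})\to e$, where
$|e|=1$.

For small $r$, the function $v_{r}(x):=v(rx)/(rL(r))$ is a $1$-Lipschitz
solution in $B_{2R}$. Applying Lemma \ref{lem:key} with $x_{0}=x_{k}/r$ and
letting $k\to\infty$, we get
\[
\int_{B_{1}}|Dv_{r}-e|^{2\kappa}\,dx\leq
C\Big(1-\frac{1}{L(r)}\Big)^{\kappa}\to0\quad\text{as }r\to0.
\]
Since $|Dv_{r}-e|\leq2$, it follows that $Dv_{r}\to e$ in $L^{2N}(B_{1})$. As
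$v_{r}(0)=0$, Morrey's inequality shows that $v_{r}\to e\cdot x$ uniformly in
$B_{1}$. Because $L(r)\to1$, this means that $v(x)=e\cdot x+o(|x|)$.
\end{proof}

\section{Improvement of flatness for the inhomogeneous equation}

We return to \eqref{eq:main} and measure the flatness of $u$ in $B_{r}(x)$ by
\[
E_{u}(x,r):=\frac1r\inf_{q\in\R^{N}}\ \osc_{y\in B_{r}(x)}\big(u(y)-q\cdot y\big).
\]
This quantity is unchanged when an affine function is added to $u$, and it is
continuous under uniform convergence of $u$. If $u$ is differentiable at $x$,
then $E_{u}(x,r)\to0$ as $r\to0$. As in \cite{ST,STU}, the radius $\rho$ in the
next lemma is allowed to depend on the solution.

\begin{lem}\label{lem:flat}
There is a universal $\delta\in(0,\frac12)$ with the following property. If $u$
is a viscosity solution to \eqref{eq:main} and
\[
\osc_{B_{1}}p\leq\delta,\qquad\|f\|_{L^{\infty}(B_{1})}\leq\delta,\qquad
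E_{u}(0,1)\leq1,
\]
then $E_{u}(0,\rho)\leq\frac12$ for some $\rho\in[\delta,\frac12]$.
\end{lem}

\begin{proof}
If not, there are $\delta_{j}\to0$ and $u_{j},p_{j},f_{j}$ which satisfy the
hypotheses with $\delta=\delta_{j}$, while $E_{u_{j}}(0,\rho)>\frac12$ for all
$\rho\in[\delta_{j},\frac12]$. Choose $q_{j}\in\R^{N}$ so that
\[
w_{j}(x):=u_{j}(x)-u_{j}(0)-q_{j}\cdot x
\]
satisfies $|w_{j}|\leq2$ in $B_{1}$. By \eqref{eq:pucci}, Lemma
\ref{lem:holder} and the Arzel\`a--Ascoli theorem, $w_{j}\to w$ uniformly in
$B_{1/2}$ along a subsequence. Then $E_{w}(0,\rho)\geq\frac12$ for all
$\rho\in(0,\frac12]$, so $w$ is not differentiable at $0$.

Passing to a further subsequence, we may assume that $p_{j}$ converges
uniformly to a constant $p\in[p_{\min},p_{\max}]$, and that either
$q_{j}\to q\in\R^{N}$, or $|q_{j}|\to\infty$ and $q_{j}/|q_{j}|\to e$. Let
$\varphi\in C^{2}$ and let $w-\varphi$ have a strict local minimum at
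$x\in B_{1/2}$. Then $w_{j}-\varphi$ has a local minimum at points
$x_{j}\to x$, and so
\[
-\tr\big(A_{p_{j}(x_{j})}(\eta_{j})D^{2}\varphi(x_{j})\big)\geq-\delta_{j}
\quad\text{for some direction }\eta_{j}\text{ of }q_{j}+D\varphi(x_{j}).
\]
Hence $-\tr(A_{p}(\eta)D^{2}\varphi(x))\geq0$ for any limit point $\eta$ of
$(\eta_{j})$. At strict local maxima we obtain the opposite inequality in the
same way.

\textbf{Case $q_{j}\to q$.} Here $\eta$ is a direction of $q+D\varphi(x)$. Thus
$w+q\cdot x$ solves \eqref{eq:hom} in $B_{1/2}$, and $w$ is differentiable at
$0$ by Theorem \ref{thm:diff}. This is a contradiction.

\textbf{Case $|q_{j}|\to\infty$.} Here $\eta=e$. Thus $w$ is a viscosity
solution to the constant coefficient equation $\tr(A_{p}(e)D^{2}w)=0$. After a
linear change of variables it is harmonic, hence smooth. This is again a
contradiction.
\end{proof}

\section{Proof of the main theorem}

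\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta$ be as in Lemma \ref{lem:flat} and define $\alpha\in(0,1)$ by
$\delta^{\alpha}=\frac12$. Fix $r_{0}\in(0,\frac14]$ such that
$\osc_{B_{r_{0}}(x)}p\leq\delta$ for all $x\in B_{1/2}$. If $p$ is Lipschitz,
we can take $r_{0}=\delta/(2+2p_{L})$. Below, $C$ depends only on $N$,
$p_{\min}$, $p_{\max}$ and $r_{0}$. We may assume that $u\not\equiv0$ and,
multiplying $u$ and $f$ by a positive constant, that
\[
2r_{0}^{-1}\|u\|_{L^{\infty}(B_{1})}+\delta^{-1}\|f\|_{L^{\infty}(B_{1})}=1.
\]
It then suffices to show that $\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C$.

\textbf{Step 1.} Fix $x\in B_{1/2}$. Starting from $r_{0}$, we construct radii
$r_{k}$ with
\[
E_{u}(x,r_{k})\leq2^{-k}\quad\text{and}\quad
\delta r_{k}\leq r_{k+1}\leq\tfrac12r_{k}.
\]
The normalization gives $E_{u}(x,r_{0})\leq1$. Given $r_{0},\dots,r_{k}$, the
function $u_{k}(y):=2^{k}r_{k}^{-1}u(x+r_{k}y)$ solves \eqref{eq:main} with
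exponent $p(x+r_{k}y)$ and right-hand side $2^{k}r_{k}f(x+r_{k}y)$. Moreover,
$2^{k}r_{k}\leq1$ and $E_{u_{k}}(0,\rho)=2^{k}E_{u}(x,\rho r_{k})$ for
$\rho\leq1$. So Lemma \ref{lem:flat} applies to $u_{k}$, and we set
$r_{k+1}:=\rho r_{k}$ with the radius $\rho$ that it provides.

Since $r_{k}\geq\delta^{k}r_{0}$, we have $2^{-k}\leq(r_{k}/r_{0})^{\alpha}$
for all $k$. Given $0<r\leq r_{0}$, choose $k$ with $r_{k+1}<r\leq r_{k}$. Then
\begin{equation}\label{eq:decay}
E_{u}(x,r)\leq\frac{r_{k}}{r}E_{u}(x,r_{k})\leq\frac{2}{\delta}\,2^{-(k+1)}
\leq\frac{2}{\delta}\Big(\frac{r}{r_{0}}\Big)^{\alpha}.
\end{equation}

\textbf{Step 2.} The passage from \eqref{eq:decay} to the $C^{1,\alpha}$ bound
is standard, and we recall it. For $x\in B_{1/2}$ and $r\leq r_{0}$, choose
$q(x,r)$ so that $z\mapsto u(z)-q(x,r)\cdot z$ has oscillation at most
$Cr^{1+\alpha}$ in $B_{r}(x)$. If $y\in B_{1/2}$ and $|x-y|\leq r/2$, then
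$B_{r/2}(y)\subset B_{r}(x)$. Comparing the two linear functions in the smaller
ball gives
\begin{equation}\label{eq:slopes}
|q(x,r)-q(y,r/2)|\leq Cr^{\alpha}.
\end{equation}
With $y=x$, this shows that $q(x,2^{-k}r)$ converges as $k\to\infty$ and lies
within $C(2^{-k}r)^{\alpha}$ of its limit. Hence $u$ is differentiable at $x$,
the limit is $Du(x)$, and $|Du(x)-q(x,r)|\leq Cr^{\alpha}$. Taking $r=2|x-y|$
in \eqref{eq:slopes}, we obtain
\[
|Du(x)-Du(y)|\leq C|x-y|^{\alpha}
\quad\text{for }x,y\in B_{1/2}\text{ with }|x-y|\leq r_{0}/2.
\]
Finally, $2r_{0}|q(x,r_{0})|\leq\osc_{B_{1}}u+C$, so $|Du|\leq C$ in $B_{1/2}$.
This bound also covers the pairs with $|x-y|>r_{0}/2$ and completes the proof.
\end{proof}

\appendix

\section{Lipschitz estimate}

The following is the argument of Ishii and Lions \cite{IL}. It uses only Lemmas
\ref{lem:holder} and \ref{lem:two}.

\begin{lem}\label{lem:lip}
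Viscosity solutions to \eqref{eq:hom} are locally Lipschitz continuous.
\end{lem}

\begin{proof}
By Lemma \ref{lem:holder}, after translating and rescaling we may assume that
$v$ is a solution in $B_{1}$ with $|v(y)-v(x)|\leq|y-x|^{\beta}$ in
$\overline{B}_{1/2}$. It suffices to show that $v$ is Lipschitz in $B_{1/4}$.
Let $\omega(s):=2s-s^{1+\beta}/(1+\beta)$. For $0<s\leq1$ we have
\[
s\leq\omega(s)\leq2s,\qquad1\leq\omega'(s)\leq2,\qquad
\omega''(s)=-\beta s^{\beta-1}.
\]
Fix $x_{0}\in B_{1/4}$ and $L\geq8$, and suppose that
\[
\Phi(x,y):=v(y)-v(x)-L\omega(|y-x|)-64|x-x_{0}|^{2}
\]
has a positive maximum over $\overline{B}_{1/2}\times\overline{B}_{1/2}$,
attained at $(\hat{x},\hat{y})$. Then $s:=|\hat{y}-\hat{x}|>0$ and
\[
Ls+64|\hat{x}-x_{0}|^{2}<s^{\beta}\leq1.
\]
In particular $s<\frac18$ and $|\hat{x}-x_{0}|<\frac18$, so
$\hat{x},\hat{y}\in B_{1/2}$. We apply Lemma \ref{lem:two} with
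$\Psi(z)=L\omega(|z|)$, $\varphi(x)=-64|x-x_{0}|^{2}$ and
$\theta=(\hat{y}-\hat{x})/s$. The matrix $H$ has the eigenvalue $L\omega''(s)$
along $\theta$ and $L\omega'(s)/s$ on $\theta^{\perp}$. Hence
\[
|\xi|\geq L,\qquad\|H\|\leq\frac{2L}{s},\qquad
\langle H\theta,\theta\rangle=-\beta Ls^{\beta-1},\qquad
|D\varphi(\hat{x})|^{2}\leq256s^{\beta},
\]
and the lemma gives
\[
-128N\Lambda\leq\Big(\frac{512C_{0}}{L}-4\lambda\beta L\Big)s^{\beta-1}.
\]
Since $s^{\beta-1}\geq1$, this is false for a large universal $L$. For that $L$
we have $\Phi\leq0$, and taking $x=x_{0}$ yields
$v(y)-v(x_{0})\leq2L|y-x_{0}|$ for all $x_{0},y\in B_{1/4}$.
\end{proof}

\begin{thebibliography}{AHP17}

\bibitem[AHP17]{AHP}
\'A.~Arroyo, J.~Heino and M.~Parviainen.
Tug-of-war games with varying probabilities and the normalized
$p(x)$-Laplacian.
\emph{Commun. Pure Appl. Anal.} 16 (2017), 915--944.

\bibitem[AP18]{AP}
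A.~Attouchi and M.~Parviainen.
H\"older regularity for the gradient of the inhomogeneous parabolic normalized
$p$-Laplacian.
\emph{Commun. Contemp. Math.} 20 (2018), 1750035.

\bibitem[APR17]{APR}
A.~Attouchi, M.~Parviainen and E.~Ruosteenoja.
$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem.
\emph{J. Math. Pures Appl.} 108 (2017), 553--591.

\bibitem[Bar91]{B}
G.~Barles.
A weak Bernstein method for fully nonlinear elliptic equations.
\emph{Differential Integral Equations} 4 (1991), 241--262.

\bibitem[Caf89]{C}
L.~A.~Caffarelli.
Interior a priori estimates for solutions of fully nonlinear equations.
\emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem[CC95]{CC}
L.~A.~Caffarelli and X.~Cabr\'e.
\emph{Fully Nonlinear Elliptic Equations}.
AMS Colloquium Publications 43, 1995.

\bibitem[CIL92]{CIL}
M.~G.~Crandall, H.~Ishii and P.-L.~Lions.
User's guide to viscosity solutions of second order partial differential
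equations.
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem[CW93]{CW}
L.~A.~Caffarelli and L.~Wang.
A Harnack inequality approach to the interior regularity of elliptic equations.
\emph{Indiana Univ. Math. J.} 42 (1993), 145--157.

\bibitem[DiB83]{D}
E.~DiBenedetto.
$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic
equations.
\emph{Nonlinear Anal.} 7 (1983), 827--850.

\bibitem[FZ21]{FZ}
Y.~Fang and C.~Zhang.
Gradient H\"older regularity for parabolic normalized $p(x,t)$-Laplace
equation.
\emph{J. Differential Equations} 295 (2021), 211--232.

\bibitem[Gar26]{G}
N.~Garofalo.
H\"older continuity of the gradient for the parabolic normalized Finsler
$p$-Laplacian.
Preprint, arXiv:2612.25834, 2026.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem[IL90]{IL}
H.~Ishii and P.-L.~Lions.
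Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations.
\emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem[IS13]{IS}
C.~Imbert and L.~Silvestre.
$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear
elliptic equations.
\emph{Adv. Math.} 233 (2013), 196--206.

\bibitem[JLM01]{JLM}
P.~Juutinen, P.~Lindqvist and J.~J.~Manfredi.
On the equivalence of viscosity solutions and weak solutions for a quasi-linear
equation.
\emph{SIAM J. Math. Anal.} 33 (2001), 699--717.

\bibitem[JS17]{JS}
T.~Jin and L.~Silvestre.
H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations.
\emph{J. Math. Pures Appl.} 108 (2017), 63--87.

\bibitem[Lew83]{L}
J.~L.~Lewis.
Regularity of the derivatives of solutions to certain degenerate elliptic
equations.
\emph{Indiana Univ. Math. J.} 32 (1983), 849--858.

\bibitem[PS08]{PS}
Y.~Peres and S.~Sheffield.
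Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian.
\emph{Duke Math. J.} 145 (2008), 91--120.

\bibitem[Sav07]{Sa}
O.~Savin.
Small perturbation solutions for elliptic equations.
\emph{Comm. Partial Differential Equations} 32 (2007), 557--578.

\bibitem[Sil21]{S}
J.~Siltakoski.
H\"older gradient regularity for the inhomogeneous normalized $p(x)$-Laplace
equation.
arXiv:2111.06050, 2021.

\bibitem[ST26]{ST}
A.~Sobral and E.~V.~Teixeira.
From qualitative smoothness to uniform estimates for fully nonlinear elliptic
equations.
Preprint, arXiv:2609.16334, 2026.

\bibitem[STU26]{STU}
A.~Sobral, E.~V.~Teixeira and J.~M.~Urbano.
Qualitative-to-quantitative regularity for degenerate equations.
Preprint, arXiv:2610.13137, 2026.

\bibitem[Ura68]{U}
N.~N.~Ural'tseva.
Degenerate quasilinear elliptic systems.
\emph{Zap. Nauchn. Sem. LOMI} 7 (1968), 184--222.

\end{thebibliography}

\end{document}
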